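# Choosability with sparse colour classes: the degree bound $O((k+1)s^22^s)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Pekárek and Sereni proved that if a graph can be coloured from any lists of size $s$ so that every colour class has maximum average degree at most $k\ge1$, then its minimum degree is less than $2^{14}k^2s^44^s$. We improve this to $O((k+1)s^22^s)$, uniformly for $s\ge1$ and $k\ge0$. The bound is new even for proper colourings: a graph of average degree $d$ has choice number at least $\log_2d-2\log_2\log_2d-O(1)$. This sharpens the theorem of Saxton and Thomason and matches the best lower bound known for $K_{d,d}$. For defective and clustered colourings we determine the corresponding degree threshold up to a factor polynomial in $s$ for all $k$, and up to an absolute constant for large $k$.

## 1. Introduction

Let $f$ be a graph parameter. As in [2], $\chi^\ell_{f,k}(G)$ is the least $s$ such that $G$ can be coloured from any lists of size $s$ with every colour class inducing a subgraph $H$ with $f(H)\le k$. We consider three parameters: the maximum average degree $\mathrm{mad}$, the maximum degree $\Delta$ (defective colouring), and the largest order $\star$ of a component (clustered colouring).

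Let $d_f(s,k)$ be the supremum of the average degrees of graphs with $\chi^\ell_{f,k}(G)\le s$. The three parameters are monotone under taking subgraphs, so these graphs have colouring number at most $d_f(s,k)+1$. We have
$$d_\star(s,k+1)\le d_\Delta(s,k)\le d_{\rm mad}(s,k).$$
For $k=0$ all three equal $d(s)$, the supremum of the average degrees of $s$-choosable graphs.

### Previous results

- Alon [1] proved $d(s)=O(s^44^s)$. Saxton and Thomason [12] used containers to prove $d(s)\le2^{(1+o(1))s}$. This is the best bound we know of, and it is the one used in recent work such as [5].
- Kang [8] proved $d_\Delta(s,k)=O((k+1)s^54^s\log s)$.
- Dvořák, Pekárek and Sereni [2, Theorem 8] proved $d_{\rm mad}(s,k)=O(k^2s^44^s)$ for $k\ge1$. This is the quantitative form of their main theorem [2, Theorem 3].
- Let $M(s)$ be the least number of edges in a non-2-colourable $s$-uniform hypergraph. Erdős, Rubin and Taylor [4] showed that $K_{d,d}$ is $s$-choosable if $2d<M(s)$, and is not if $d\ge M(s)$. Erdős's bound $M(s)=O(s^22^s)$ from 1964 [3] is still the best known; see [10].

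### New results

Throughout, $k\ge0$ is an integer and $\kappa=k+1$.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $s\ge1$ and $k\ge0$,*
$$\lfloor k/2\rfloor\, s\,2^{s-1}\le d_{\rm mad}(s,k)\le C\kappa s^22^s .$$

This has the following consequences.

1. Every graph of average degree $d\ge2\kappa$ satisfies
$$\chi^\ell_{{\rm mad},k}(G)\ge\log_2(d/\kappa)-2\log_2\log_2(d/\kappa)-O(1).$$
For $k=0$ this is a bound on the ordinary choice number. Since $d(s)\ge M(s)/2-1$, any improvement to $d(s)=o(s^22^s)$ would improve Erdős's bound on $M(s)$.
2. Let $f$ be hereditary, and suppose every graph $H$ has average degree at most $\psi(f(H))$, where $\psi:\mathbb N\to\mathbb N$ is nondecreasing. Then $\chi^\ell_{f,p}(G)\le s$ implies $\operatorname{col}(G)=O((\psi(p)+1)s^22^s)$. The bound in [2] is $2^{14}\psi(p)^2s^44^s$.
3. The function $h_\star(p,s)$ of [2, Section 2] is $O(ps^22^s)$. Together with [2, Corollary 13], this gives $h_\star(p,s)=2^{(1+o(1))s}$ for fixed $p$.

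For $k\ge2$ the bounds in Theorem 1 differ by a factor $O(s)$, a gap we do not close. For defective and clustered colouring, the dependence on $k$ is different.

**Theorem 2.** *There is an absolute constant $C$ such that the following hold for all $s\ge2$.*

*(a) For every $k\ge0$,*
$$\tfrac18(1+\kappa^{1/s})^s\le d_\star(s,\kappa)\le d_\Delta(s,k)\le Cs^{12}(1+\kappa^{1/s})^s .$$

*(b) If $\kappa\ge s^{3s}$, then*
$$\tfrac1{32}\kappa s^2\le d_\star(s,\kappa)\le d_\Delta(s,k)\le C\kappa s^2 .$$

We have not optimised the constants or the exponent $12$.

### Method

Like Erdős and Alon, we use random lists from a palette of $s^2$ colours. Like Saxton and Thomason, we put colour classes in containers, using a greedy procedure in the style of Kleitman and Winston [9].

Doing this directly loses extra powers of $s$. In a $d$-regular graph on $n$ vertices, the containers must have density at most $1/2+O(1/s)$, while each may use only $O(\kappa n/d)$ bits. We achieve this by iterating two steps.

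- A set that cuts almost all edges can be described approximately with very little information. This is related in spirit to work of Sapozhenko [11] and Kahn [7]. We prove it by observing the set through Gaussian noise.
- Containers with cheap descriptions cannot be small. This lets us construct a better cut.

Each round halves our bound on the proportion of uncut edges.

## 2. Tools

In Sections 2–4, $s$ is sufficiently large and $N=s^2$. Constants implicit in $O(\cdot)$ are absolute. We write $\Gamma(v)$ for the neighbourhood of $v$, and $x_+=\max(x,0)$. Entropy $H$ and mutual information $I$ use natural logarithms.

We use Chernoff's bounds for a binomial variable $R$ in the following form:
$$\Pr(R\le r/2)\le e^{-r/8}\ \text{ if }\mathbb ER\ge r,\qquad \Pr(R\ge2r)\le e^{-r/3}\ \text{ if }\mathbb ER\le r .$$

### 2.1 Choosing a subgraph

**Lemma 3.** *Let $d,J$ be positive integers. Every graph of average degree at least $4d$ has a bipartite subgraph with nonempty parts $A,B$ of one of the following types.*

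- **(U)** *All degrees in $A$ are at least $d/8$, and $|B|\le2^{3-J}|A|$.*
- **(R)** *For some integer $0\le j\le J$, with $\eta=\frac1{16(j+1)(j+2)}$, all degrees in $A$ lie in $[\eta d,d]$ and all degrees in $B$ lie in $[2^{j-3}d,2^jd]$.*

*Proof.* Take a bipartite subgraph of minimum degree at least $d$, with parts $A',B'$ such that $|A'|\ge|B'|$. Keep exactly $d$ edges at each vertex of $A'$. This leaves $m'=d|A'|$ edges, of which at most half meet vertices of $B'$ of degree at most $d/2$.

Let $B_j$, for $0\le j\le J$, consist of the vertices of $B'$ with degree in $(2^{j-1}d,2^jd]$. Let $B_\infty$ consist of those with degree above $2^Jd$.

Suppose $B_\infty$ meets at least $m'/4$ edges. Then at least $|A'|/8$ vertices of $A'$ have at least $d/8$ neighbours in $B_\infty$. As $|B_\infty|\le2^{-J}|A'|$, we obtain (U).

Otherwise, since $\sum_{j\ge0}\frac1{(j+1)(j+2)}=1$, some $B_j$ meets $m_j\ge4\eta m'$ edges. In the graph between $A'$ and $B_j$, repeatedly delete vertices of $A'$ of degree below $\eta d$ and vertices of $B_j$ of degree below $2^{j-3}d$. At most $\eta m'+2^{j-3}d|B_j|\le m_j/2$ edges are lost, and what remains has type (R). ∎

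### 2.2 Random lists

Let $G=(V,E)$ satisfy $\chi^\ell_{f,k}(G)\le s$. Give its vertices independent, uniformly random $s$-subsets $L(v)$ of $[N]$. For each value of $L$, fix a valid colouring $\varphi$. Its classes $F_c=\varphi^{-1}(c)$ are then functions of $L$.

For $Q\subseteq[N]$, let $\pi(Q)$ be the probability that a uniformly random $s$-set misses $Q$. Choosing its elements one at a time gives
$$\pi(Q)\ge g(|Q|/N),\qquad\text{where } g(x)=(1-x-1/s)_+^s .$$
The function $g$ is convex and nonincreasing. Since $1-y\ge4^{-y}$ on $[0,1/2]$, we have $g(1/2)\ge2^{-s-4}$ and $g(1/s)\ge1/16$.

The next lemma is essentially a step of Alon's argument [1].

**Lemma 4.** *Let $h\ge1$ be an integer, and let $x\ge0$ satisfy $g(x)>0$. If $\deg v\ge16hN/g(x)$, then with probability at least $1/2$, more than $xN$ colours each occur at least $h$ times on $\Gamma(v)$.*

*Proof.* Fix a set $P$ of at most $xN$ colours. The number of neighbours of $v$ whose lists miss $P$ is binomial with mean at least $16hN$. It is therefore below $hN$ with probability at most $e^{-2N}$. With probability at least $1-2^Ne^{-2N}\ge1/2$, this happens for no such $P$.

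The set of colours occurring at least $h$ times on $\Gamma(v)$ is missed by the lists of fewer than $hN$ neighbours. On the above event it must have more than $xN$ elements. ∎

An *observation* is a random variable $Z$ jointly distributed with $L$. *Containers* are sets $W_1,\dots,W_N\subseteq V$ determined by $Z$. Given these, put $Q_v=\{c:v\in W_c\}$. For a fixed set $S\subseteq V$, define
$$\operatorname{cost}(S)=I(L;Z)+\sum_{c=1}^N\mathbb E\,|(S\cap F_c)\setminus W_c| .$$

**Lemma 5.** $\displaystyle\operatorname{cost}(S)\ge\frac12\sum_{v\in S}\mathbb E\,\pi(Q_v)$.

*Proof.* Fix a value of $Z$, and hence the sets $Q_v$. Let $\nu$ be the conditional law of $L$, and let $\nu_0$ be its unconditional law. Let $R(L)$ count the $v\in S$ with $L(v)\cap Q_v=\emptyset$. The Gibbs variational inequality and independence under $\nu_0$ give
$$\mathrm{KL}(\nu\|\nu_0)+\mathbb E_\nu R\ \ge\ -\ln\mathbb E_{\nu_0}e^{-R}=-\sum_{v\in S}\ln\bigl(1-(1-e^{-1})\pi(Q_v)\bigr)\ \ge\ \frac12\sum_{v\in S}\pi(Q_v).$$
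Now average over $Z$. The divergence averages to $I(L;Z)$. Every vertex $v$ counted by $R$ lies in $F_c\setminus W_c$ for $c=\varphi(v)$, so the lemma follows. ∎

For any random set $T\subseteq V$ and any $0<q<1$,
$$H(T)\le\ln(1/q)\,\mathbb E|T|+q|V|. \tag{1}$$
Indeed, entropy is subadditive, and a bit of mean $p$ has entropy at most $p\ln(1/p)+p\le p\ln(1/q)+q$.

### 2.3 Graphs of type (R)

Suppose now that $G$ has type (R) and has $m$ edges. Put
$$a=\eta d,\qquad b=2^{j-3}d,\qquad D=\frac m{ab},\qquad \mu(S)=\frac1m\sum_{v\in S}\deg v .$$
Thus $\mu(A)=\mu(B)=1$. Let $w_v=1/b$ for $v\in A$ and $w_v=1/a$ for $v\in B$. The lower bounds on the degrees give
$$\frac1{\deg v'}\le w_v\le D\mu(\{v\})\quad\text{for every edge }vv',\qquad |V|\le\frac ma+\frac mb\le2^jdD. \tag{2}$$

For random quantities $R_c$ indexed by colours, write $\langle R_c\rangle=\frac1N\sum_c\mathbb ER_c$. Given containers, put $x_A=\langle\mu(W_c\cap A)\rangle$ and $x_B=\langle\mu(W_c\cap B)\rangle$. Degrees in $A$ are at most $d$, so Jensen's inequality gives
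$$\sum_{v\in A}\mathbb E\,\pi(Q_v)\ge\frac md\sum_{v\in A}\mu(\{v\})\,\mathbb E\,g(|Q_v|/N)\ge\frac md\,g(x_A).$$
The same holds for $B$ with $2^jd$ in place of $d$. Since $m=\eta2^{j-3}d^2D$, Lemma 5 yields
$$2^jg(x_A)\le\frac{16\operatorname{cost}(A)}{\eta dD},\qquad g(x_B)\le\frac{16\operatorname{cost}(B)}{\eta dD}. \tag{3}$$

Write $p(v,Y)=|\Gamma(v)\cap Y|/\deg v$.

**Lemma 6.** *Let $F,U\subseteq V$, let $h\ge1$ be an integer, and let $\delta>0$. There is $T\subseteq F$ with $|T|\le hD\mu(U)/\delta$ such that the set $X=\{v:|\Gamma(v)\cap T|\ge h\}$ satisfies*
$$p(v,U\setminus X)\le\delta\quad\text{for all }v\in F\setminus T.$$

*Proof.* Start with $T=\emptyset$. While some vertex violates the conclusion, add the first such vertex, in a fixed order, to $T$ and update $X$. By (2), each addition increases
$$\sum_{v\in U}w_v\min\{h,|\Gamma(v)\cap T|\}$$
by more than $\delta$, and this sum never exceeds $hD\mu(U)$. ∎

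For $Y\subseteq V$, let $\iota(Y)$ be the proportion of edges with both ends in $Y$. An edge is *uncut* if it has both ends or neither end in $Y$. Let $u(Y)$ be the proportion of uncut edges. Counting ends of edges gives
$$u(Y)=1-\mu(Y)+2\iota(Y),\qquad \mu(Y)\le1+\iota(Y). \tag{4}$$

We use the following identity of Guo, Shamai and Verdú [6]. Let $\mathbf x$ be a random vector with finite second moment, and let $\xi$ be an independent standard Gaussian vector. Then
$$I(\mathbf x;\sqrt\lambda\,\mathbf x+\xi)=\frac12\int_0^\lambda\mathbb E\bigl\|\mathbf x-\mathbb E[\mathbf x\mid\sqrt\tau\,\mathbf x+\xi]\bigr\|^2\,d\tau. \tag{5}$$

**Lemma 7.** *Let $Y\subseteq V$ be random and let $\lambda>0$. Let $(\xi_v)_{v\in V}$ be a standard Gaussian vector independent of $Y$. Put*
$$Z_v=\sqrt{\lambda w_v}\,\mathbf 1_Y(v)+\xi_v,\qquad \hat p(v)=\frac1{\deg v}\sum_{v'\in\Gamma(v)}\frac{Z_{v'}}{\sqrt{\lambda w_{v'}}}.$$
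*Then $\hat p(v)-p(v,Y)$ is a centred Gaussian of variance at most $1/\lambda$, independent of $Y$. Moreover,*
$$I(Y;Z)\le D\bigl(4\lambda\,\mathbb Eu(Y)+32\bigr).$$

*Proof.* The first assertion holds because $1/w_{v'}\le\deg v$ for $v'\in\Gamma(v)$.

For the second, apply (5) to $\mathbf x_v=\sqrt{w_v}\,\mathbf 1_Y(v)$. Conditional expectation minimises mean square error, so we may bound the integrand using any estimator. At parameter $\tau$, form $\hat p$ with $\tau$ in place of $\lambda$, and guess that $v\in Y$ exactly when $\hat p(v)<1/2$.

Let $\beta_v$ be the proportion of edges at $v$ that are uncut. If $\beta_v\le1/4$, a wrong guess requires a Gaussian error of at least $1/4$ in a specified direction. Hence the guess is wrong with probability at most $4\mathbb E\beta_v+e^{-\tau/32}$.

We have $\sum_v\mu(\{v\})\beta_v=2u(Y)$. By (2), the integrand in (5) is therefore at most
$$\sum_vw_v\bigl(4\mathbb E\beta_v+e^{-\tau/32}\bigr)\le D\bigl(8\,\mathbb Eu(Y)+2e^{-\tau/32}\bigr).$$
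Integrating proves the lemma. ∎

## 3. The upper bound in Theorem 1

We choose a large absolute integer $\Lambda\ge2^{11}$, and then $s_0$ large in terms of $\Lambda$. No implicit constant in Sections 3.1–3.3 depends on $\Lambda$. We show that
$$d_{\rm mad}(s,k)\le4d,\qquad\text{where } d=\Lambda\kappa N2^s,$$
for all $s\ge s_0$ and all $k$. This suffices, because $d_{\rm mad}(s,k)$ is nondecreasing in $s$.

Suppose the bound fails. By Lemma 3 with $J=2s$, there is a graph $G$ of type (U) or (R) with $\chi^\ell_{{\rm mad},k}(G)\le s$. Use the random lists of Section 2.2.

We need only one consequence of the sparsity of the colour classes:

**(S)** If $T\subseteq F_c$, then at most $|T|$ vertices of $F_c\setminus T$ have at least $\kappa$ neighbours in $T$.

Indeed, if there are $r$ such vertices, then $(k+1)r\le k(r+|T|)/2$, so $r\le|T|$.

### 3.1 Type (U)

Observe $Z=\varphi|_B$. Let $W_c$ consist of the vertices of $A$ with at most $k$ neighbours of colour $c$. By (S), $|(A\cap F_c)\setminus W_c|\le|B\cap F_c|$. Hence $\operatorname{cost}(A)\le|B|(\ln N+1)$.

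By Lemma 4 with $h=\kappa$ and $x=1/2$, each $v\in A$ has $|Q_v|\le N/2$ with probability at least $1/2$. Lemma 5 gives
$$2^{-s-6}|A|\le|B|(\ln N+1)\le2^{3-2s}(\ln N+1)|A|,$$
which is false for large $s$.

### 3.2 Type (R): cheap containers are large

For $0\le\theta\le2$ we have $1+2^{-\theta}\le2^{1-\theta/4}$. This holds because $2^{\theta/4}+2^{-3\theta/4}$ is convex and is at most $2$ at both endpoints. In particular, $(1+2^{-j/s})^s\le2^{s-j/4}$.

Take $s$-th roots of the bounds on $g(x_A)$ and $g(x_B)$ in (3) and add them. Since $2^{-j/4}/\eta=O(1)$, any containers satisfy
$$\Bigl(2-\langle\mu(W_c)\rangle-\frac2s\Bigr)_+^s\le(1+2^{-j/s})^s\,\frac{16\operatorname{cost}(V)}{\eta dD}=O\Bigl(\frac{\operatorname{cost}(V)}{\Lambda\kappa ND}\Bigr). \tag{6}$$

Put $q=e^{-5s}$. By (2) and the choice of $s_0$,
$$q|V|\le\kappa D. \tag{7}$$

### 3.3 Type (R): the iteration

Call $Y\subseteq V$ *$\delta$-admissible for $F$* if
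$$\sum_{v\in F}\bigl(p(v,Y)-\delta\bigr)_+\le kD\mu(Y).$$
This property is preserved when $\delta$ increases. The union of two disjoint $\delta$-admissible sets is $2\delta$-admissible.

For $t>0$, let $\mathcal P(t)$ be the following statement.

> There are sets $Y_1,\dots,Y_N$, determined by $L$, such that $Y_c$ is always $\frac1{100t^2}$-admissible for $F_c$, and
> $$\langle\mu(Y_c)\rangle\ge1-\frac ts,\qquad \langle\iota(Y_c)\rangle\le\frac1{ts}.$$

Empty sets show that $\mathcal P(t)$ holds for $t\ge s$.

**Lemma 8.** *Let $t\ge1$ and $\delta=1/(100t^2)$, and suppose $\mathcal P(t)$ holds. Then there are sets $Y'_c$, determined by $L$ and $2\delta$-admissible for $F_c$, such that*
$$\langle\iota(Y'_c)\rangle\le\frac2{ts},\qquad \Bigl(2-\langle\mu(Y'_c)\rangle-\frac3s\Bigr)_+^s\le\frac{C_1t^5}\Lambda. \tag{8}$$
*Here $C_1$ is an absolute constant independent of $\Lambda$.*

*Proof.* **Step 1: the new sets.** By (4), $\langle u(Y_c)\rangle\le3t/s$. Let
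$$U_c=\{v\notin Y_c:p(v,Y_c)\le5\delta\}.$$
At least half the edges at each vertex of $U_c$ are uncut by $Y_c$. Hence $\mu(U_c)\le4u(Y_c)$, and so $\langle\mu(U_c)\rangle\le12t/s$.

Apply Lemma 6 to $F_c$ and $U_c$, with $h=\kappa$ and this $\delta$, to obtain $T_c$ and $X_c$. Then
$$\langle|T_c|\rangle\le\frac{12t\kappa D}{\delta s}. \tag{9}$$
Every subset $U'$ of $U_c\setminus X_c$ is $\delta$-admissible for $F_c$, since by (2)
$$\sum_{v\in F_c}(p(v,U')-\delta)_+\le\sum_{v\in T_c}p(v,U')\le\sum_{v'\in U'}w_{v'}|\Gamma(v')\cap T_c|\le kD\mu(U').$$
Therefore both of the sets
$$Y_c^+=Y_c\cup(U_c\setminus X_c),\qquad Y'_c=Y_c\cup\{v\in U_c\setminus X_c:p(v,Y_c^+)\le5\delta\}$$
are $2\delta$-admissible for $F_c$.

Since $Y'_c\subseteq Y_c^+$, we have $\iota(Y'_c)\le\iota(Y_c)+5\delta\mu(U_c)$. Thus
$$\langle\iota(Y'_c)\rangle\le\frac1{ts}+\frac{60\delta t}s\le\frac2{ts}.$$
Also $u(Y_c^+)\le u(Y_c)+\mu(U_c)$, so
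$$\langle u(Y_c^+)\rangle\le15t/s. \tag{10}$$

**Step 2: containers.** Apply Lemma 7 to each $Y_c^+$ with $\lambda=10s/\delta^2$, using noise vectors independent of each other and of $L$. This gives vectors $Z^c$ and estimates $\hat p_c$. Our observation is $Z=(T_c,Z^c)_{c\in[N]}$. It determines the containers
$$W_c=\{v\notin X_c:\hat p_c(v)\le4\delta\}.$$

Say that $v$ is *misread* for $c$ if $|\hat p_c(v)-p(v,Y_c^+)|>\delta$. This has probability at most $2e^{-\lambda\delta^2/2}=2q$.

Suppose $v\in W_c$ is not misread. Then $v\notin X_c$ and $p(v,Y_c)\le p(v,Y_c^+)\le5\delta$. So $v$ lies in $Y_c$ or in $U_c\setminus X_c$, and in either case $v\in Y'_c$. Consequently,
$$\langle\mu(W_c)\rangle\le\langle\mu(Y'_c)\rangle+4q\le\langle\mu(Y'_c)\rangle+1/s. \tag{11}$$

**Step 3: their cost.** Every vertex $v\in F_c\setminus W_c$ is of at least one of three kinds.

- It lies in $X_c$. By (S), there are at most $2|T_c|$ such vertices.
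- It has $p(v,Y_c^+)>3\delta$. Since $Y_c^+$ is $2\delta$-admissible and $\mu(Y_c^+)\le2$, there are at most $2kD/\delta$ such vertices.
- It is misread. By (7), the expected number of such vertices is at most $2\kappa D$.

With (9), this gives $\sum_c\mathbb E|F_c\setminus W_c|=O(t\kappa ND/\delta)$.

The vectors $Z^c$ are conditionally independent given $L$, and $Z^c$ depends on $L$ only through $Y_c^+$. Hence
$$I(L;Z)\le\sum_cH(T_c)+\sum_cI(Y_c^+;Z^c).$$
By (1), (7) and (9), the first sum is at most $\kappa ND(60t/\delta+1)$. By Lemma 7 and (10), the second is at most $ND(600t/\delta^2+32)$.

Thus $\operatorname{cost}(V)=O(t^5\kappa ND)$. Substituting this and (11) into (6) proves (8). ∎

Choose $\Lambda$ so that
$$\Lambda>4^5C_1\qquad\text{and}\qquad\Lambda>C_1\sup_{t\ge1}t^52^{9-t/2}.$$

We claim that $\mathcal P(t)$ implies $\mathcal P(t/2)$ for $t\ge2$. The sets $Y'_c$ have the required admissibility and the required bound on $\iota$. Suppose that $\langle\mu(Y'_c)\rangle<1-t/(2s)$. Then $t<2s$, and (8) gives
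$$\frac{C_1t^5}\Lambda\ge\Bigl(1+\frac{t/2-3}s\Bigr)^s\ge2^{t/2-9}.$$
For $t\ge6$, the last inequality follows from $1+y\ge2^y$ on $[0,1]$. For $t<6$, it follows from $(1-3/s)^s\ge4^{-3}$. This contradicts the choice of $\Lambda$ and proves the claim.

Starting from a power of two that is at least $s$, we obtain $\mathcal P(1)$. Apply Lemma 8 once more, with $t=1$. By (4) and (8), $\langle\mu(Y'_c)\rangle\le1+2/s$. Hence (8) gives
$$4^{-5}\le(1-5/s)^s\le C_1/\Lambda,$$
a contradiction. This proves the upper bound in Theorem 1. ∎

## 4. The upper bounds in Theorem 2

For bounded $s$, both bounds follow from Theorem 1, so assume $s$ is large. In this section, each vertex of $F_c$ has at most $k$ neighbours in $F_c$. We will use that $\pi(Q)\ge\binom Ns^{-1}\ge s^{-2s}$ whenever $|Q|\le N-s$.

### Part (b)

Let $\kappa\ge s^{3s}$ and suppose $d_\Delta(s,k)>2^{12}\kappa N$. Then some bipartite graph with $\chi^\ell_{\Delta,k}\le s$ has minimum degree at least $2^{10}\kappa N$. Name its parts so that $|A|\ge|B|$.

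Form $B^*\subseteq B$ by keeping each vertex independently with probability $N/\kappa$. Observe $Z=(B^*,\varphi|_{B^*})$. Since $B^*$ is independent of $L$, we have $I(L;Z)\le(N/\kappa)|B|\ln N$.

Let $W_c$ consist of the vertices of $A$ with fewer than $2N$ neighbours in $B^*\cap F_c$. Condition on $L$. A vertex of $A\cap F_c$ lies outside $W_c$ with probability at most $e^{-N/3}$. A vertex of $A$ with at least $4\kappa$ neighbours in $F_c$ lies in $W_c$ with probability at most $e^{-N/2}$.

By Lemma 4 with $h=4\kappa$ and $x=1/s$, each $v\in A$ has $|Q_v|\le N-s$ with probability at least $\frac12(1-se^{-N/2})\ge\frac14$. Lemma 5, divided by $|A|$, gives
$$\tfrac18s^{-2s}\le s^{2-3s}\ln N+e^{-s^2/3}.$$
This is false for large $s$. ∎

### Part (a)

By (b), we may assume $\kappa<s^{3s}$. Put $d=\lceil s^{12}(1+\kappa^{1/s})^s\rceil$, so that $\ln d=O(s\ln s)$. Suppose $d_\Delta(s,k)>4d$, and apply Lemma 3 with $J=s^2$.

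**Type (U).** Use the observation and containers of Section 3.1. Now $A\cap F_c\subseteq W_c$. Lemma 4, with $h=\kappa$ and $x=1/s$, and Lemma 5 give
$$\tfrac14s^{-2s}|A|\le|B|\ln N\le2^{3-s^2}|A|\ln N,$$
a contradiction.

**Type (R).** Here $1/\eta=O(s^4)$. Put $q=e^{-N}$. Then $q|V|\le D$ by (2).

Apply Lemma 6 with $F=A\cap F_c$, $U=B$, $h=12\kappa N$ and $\delta=1/s$. We obtain $T_c\subseteq A\cap F_c$ with $|T_c|\le12\kappa s^3D$, and $X_c\subseteq B$. Let $x=\langle\mu(X_c)\rangle$. We use two different observations.

First observe $(T_c)_c$, and take
$$W_c=\{v\in A:p(v,X_c)\ge1-1/s\}.$$
Then $(A\cap F_c)\setminus W_c\subseteq T_c$, so (1) gives $\operatorname{cost}(A)=O(\kappa s^7D)$. Counting edges between $W_c$ and $X_c$ gives $\mu(W_c)\le\mu(X_c)+1/s$. By (3),
$$(1-x-2/s)_+^s=O(\kappa s^{11}/d). \tag{12}$$

For the second observation, form $T'_c$ by keeping each vertex of $T_c$ independently with probability $1/\kappa$. Observe only $(T'_c)_c$, and take
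$$W_c=\{v\in B:|\Gamma(v)\cap T'_c|<6N\}.$$
Condition on $L$. A vertex of $B\cap F_c$ has at most one neighbour in $T'_c$ in expectation, so it lies outside $W_c$ with probability at most $q$. A vertex of $X_c$ has at least $12N$ such neighbours in expectation, so it lies in $W_c$ with probability at most $1/s$.

Thus $x_B\le1-x+1/s$, and (1) gives $\operatorname{cost}(B)=O(s^7D)$. By (3),
$$(x-2/s)_+^s=O(s^{11}/d). \tag{13}$$

Adding the $s$-th roots of (12) and (13) gives
$$4^{-4}\le(1-4/s)^s\le O(s^{11}/d)\,(1+\kappa^{1/s})^s=O(1/s),$$
which is false for large $s$. ∎

## 5. Lower bounds

In each case we colour $K_{d,d}$ from arbitrary lists of size $s$. The first two arguments extend the palette-splitting argument of [4].

**Theorem 1.** Let $r=\lfloor k/2\rfloor\ge1$ and $d=rs2^{s-1}$. Assign each colour to one of the two sides, uniformly and independently. The expected number of vertices whose lists contain no colour of their own side is $rs$. Fix an outcome with at most $rs$ such vertices.

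Colour these vertices greedily, using each colour on at most $r$ of them. Give every other vertex a colour of its own side. Each colour class has at most $r$ vertices on one of the two sides, so its maximum average degree is at most $2r\le k$. ∎

For the remaining bounds, note that $d_\star(s,\kappa)\ge1$ when $s\ge2$, since a single edge is 2-choosable.

**Theorem 2(a).** Let $y=1/(1+\kappa^{1/s})\le1/2$, and let $d<y^{-s}/4$. Independently assign each colour to the first side with probability $y$ and to the second side with probability $y$. Otherwise call it *shared*.

The expected number of vertices whose lists contain only colours of the opposite side is $2dy^s<1/2$. The expected number whose lists contain no colour of their own side is $2d(1-y)^s=2d\kappa y^s<\kappa/2$. By Markov's inequality, some outcome has no vertex of the first kind and fewer than $\kappa$ of the second.

Give vertices of the second kind shared colours, and give all other vertices colours of their own side. Every monochromatic component has at most $\kappa$ vertices. Hence
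$$d_\star(s,\kappa)\ge\max\{1,\ y^{-s}/4-1\}\ge y^{-s}/8. \qquad ∎$$

**Theorem 2(b).** Let $1\le d\le\kappa s^2/16$. While some unused colour occurs in the lists of more than $4d/s$ uncoloured vertices on one side, give it to those vertices and never use it again. There are fewer than $s/2$ such steps.

Afterwards, each uncoloured vertex has more than $s/2$ unused colours in its list. Each unused colour occurs in the lists of at most $8d/s\le\kappa s/2$ uncoloured vertices. By Hall's theorem, applied with $\kappa$ copies of each unused colour, we can finish the colouring using each of these colours at most $\kappa$ times. Hence
$$d_\star(s,\kappa)\ge\max\{1,\lfloor\kappa s^2/16\rfloor\}\ge\kappa s^2/32. \qquad ∎$$
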